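\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, microtype}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Flat connections of homogeneous Poisson brackets]{A direct proof of the flatness theorem for homogeneous local Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carlet and Casati showed, by means of a spectral sequence, that a nondegenerate Dubrovin--Novikov bracket of degree $k$ determines $k$ explicit flat connections on its target manifold. We give a short elementary proof of their theorem, by applying the Jacobi identity to functionals that depend polynomially on $x$ and evaluating at constant maps.
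\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Poisson brackets introduced by Dubrovin and Novikov~\cite{dn83, dn84} are given, in coordinates $u^1, \dots, u^n$ on a manifold $M$, by
\begin{equation} \label{bracket}
\{u^i(x), u^j(y)\} = \sum_{t=0}^k P_t^{ij}(u, u_x, \dots)\, \delta^{(t)}(x-y),
\end{equation}
where each term contains exactly $k$ derivatives with respect to $x$. If the leading coefficient is invertible, the terms linear in the derivatives of $u$ define $k$ connections $\nabla^{(0)}, \dots, \nabla^{(k-1)}$ on $M$, and one would like to know what the Jacobi identity says about them.

The first of these connections is symmetric and flat. This was conjectured by Novikov~\cite{n85} and proved independently by Doyle~\cite{d93} and Pot\"emin; see~\cite{cv26} for the history. The others are in general curved. Carlet and Casati~\cite{cc25} discovered that there are nevertheless $k$ affine combinations $\nabla^{[0]}, \dots, \nabla^{[k-1]}$ of them which are always flat.

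Their proof, to our knowledge the only one available for general $k$, is homological. It encodes the Jacobi identity in a differential on a superalgebra, filters the resulting complex, and finds the first page of the spectral sequence by a homotopy argument. The connections are then recognized, with the help of binomial summation identities, in one component of the induced differential. In~\cite[Section~5]{cc25} the authors ask for a more direct proof, which might also explain the coefficients of the combinations.

The purpose of this note is to give such a proof. We let local functionals depend polynomially on $x$ and grade them by their weight under rescaling of $x$. On constant maps, the variational derivative of a functional of weight $s$ is $x^s/s!$ times a one-form on $M$. One integration by parts shows that functionals of weight $k$ act on these one-forms by the covariant derivatives $\nabla^{[s]}$. The Jacobi identity then says that the curvature is zero. No odd variables, cohomology or special coordinates are used, and no binomial sum has to be evaluated to obtain the flatness.

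Section~2 fixes the notation and states the theorem, and Section~3 proves it. In Section~4 we illustrate the computation for $k \leq 3$, and Section~5 contains some final comments.

\begin{remark}
Some cases in low degree were known before~\cite{cc25}. For $k=1$ the theorem is part of the description of brackets of hydrodynamic type in~\cite{dn83}. For $k=3$ the flatness of $\nabla^{[1]}$ is due to Balandin and Pot\"emin~\cite{bp01}. More recently, Casati and Vitolo~\cite{cv26} have used the homological method of~\cite{cc25} to establish the Doyle--Pot\"emin canonical form in every degree and to reprove the symmetry of $\nabla^{(0)}$.
\end{remark}

\begin{remark}
The tools we use are classical. The variation of a bracket in~\eqref{three} is the usual formula for the bracket of one-forms of a Hamiltonian operator, see~\cite{do93}. Functionals with polynomial dependence on $x$ form what is called the annihilation algebra of a Lie conformal algebra, see~\cite{bkv99}. The argument is modelled on the transverse linearization of a Poisson structure~\cite{w83} and on the action of a transitive Lie algebroid on its isotropy bundle~\cite{m05}. No result of these works is needed below.
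\end{remark}

\section{Statement of the main theorem}

Let $U$ be a chart of $M$ with coordinates $u^1, \dots, u^n$. Repeated coordinate indices are summed. We write $u^{i,r}$ for the $r$-th derivative of $u^i = u^{i,0}$, and $\cA$ for the algebra of polynomials in the $u^{i,r}$, $r \geq 1$, with coefficients in $C^\infty(U)$. It is graded by $\deg u^{i,r} = r$.

Let~\eqref{bracket} be a homogeneous local Poisson bracket of degree $k \geq 1$. Thus it is skew-symmetric, it satisfies the Jacobi identity, and $P_t^{ij} \in \cA$ has degree $k-t$. Its Hamiltonian operator has the form
\begin{equation} \label{operator}
P^{ij} = \sum_{t=0}^k P^{ij}_t \partial_x^t
= g^{ij}(u)\, \partial_x^k + \sum_{t=0}^{k-1} h^{ij}_{(t)l}(u)\, u^{l,k-t}\, \partial_x^t + \dots ,
\end{equation}
where the omitted terms are at least quadratic in the $u^{i,r}$, $r \geq 1$. Skew-symmetry means that $P$ is formally skew-adjoint; in particular $g^{ji} = (-1)^{k+1} g^{ij}$.

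Assume that $(g^{ij})$ is invertible, with inverse $(g_{ij})$. The standard connections $\nabla^{(t)}$ on $TM$, $0 \leq t \leq k-1$, are those with Christoffel symbols
\begin{equation} \label{gamma}
\Gamma^j_{(t)al} = - \binom{k}{t}^{-1} g_{ai}\, h^{ij}_{(t)l}.
\end{equation}
For $0 \leq s \leq k-1$ put
\begin{equation} \label{comb}
\Gamma^j_{[s]al} = \sum_{t=0}^s c_s^t\, \Gamma^j_{(t)al},
\qquad
c_s^t = (-1)^t \binom{k+s-t}{k} \binom{k}{t}.
\end{equation}
These are the symbols of a connection $\nabla^{[s]}$, because $\sum_t c_s^t$ is the coefficient of $z^s$ in $(1-z)^{k} (1-z)^{-k-1}$, which is $1$. As in~\cite{cc25}, the first lower index is the direction of differentiation. The covariant derivative of a one-form $\beta$ along a vector field $X$ is therefore
\begin{equation} \label{cov}
\big(\nabla^{[s]}_X \beta\big)_l = X^a \frac{\partial \beta_l}{\partial u^a} - X^a\, \Gamma^j_{[s]al}\, \beta_j .
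\end{equation}

\begin{maintheorem}[Carlet--Casati~\cite{cc25}]
For every $s = 0, \dots, k-1$, the curvature of $\nabla^{[s]}$ vanishes.
\end{maintheorem}

\section{Proof of the main theorem}

Flatness is a local property, so we work on $U$. We begin by recalling the notation of the calculus of variations.

A local functional $F = \int f$ is the class of a density $f \in \cA[x]$ modulo the image of the total derivative $\partial_x$, where $\partial_x x = 1$. Its variational derivative $\delta F$ has components $\sum_{r} (-\partial_x)^r\, \partial f / \partial u^{i,r}$. The Poisson property of~\eqref{bracket} means that
\begin{equation} \label{lie}
\{F, G\} = \int \delta F \cdot P\, \delta G
\end{equation}
is a Lie bracket on local functionals, explicit dependence on $x$ being allowed (see~\cite[Section~7.1]{o93}, or Remark~\ref{explicit} below).

For a smooth function $v \colon \R \to \R^n$, let $\partial_v = \sum_r (\partial_x^r v^i)\, \partial / \partial u^{i,r}$ be the derivative along the variation $u + \epsilon v$. If $v$ has compact support and $w \colon \R \to \R^n$ is any smooth function, then along every smooth map $u \colon \R \to U$ we have
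\begin{equation} \label{var}
\int_\R \partial_v f \, dx = \int_\R v \cdot \delta F \, dx,
\qquad
\int_\R w \cdot \partial_v \delta F \, dx = \int_\R v \cdot \partial_w \delta F \, dx .
\end{equation}
The first identity is integration by parts. The second is the symmetry of the second variation: we may cut off $w$ outside a neighbourhood of the support of $v$, and then both sides equal $\int_\R \partial_v \partial_w f\, dx$ by the first identity.

Now give $x$ weight $1$ and $u^{i,r}$ weight $-r$, and let $\cL_s$ be the space of functionals with a density of weight $s$. The operator $\partial_x$ lowers the weight by one. Hence $\delta$ preserves the weight and $P$ lowers it by $k$, so that
\begin{equation} \label{graded}
\{\cL_k, \cL_s\} \subset \cL_s .
\end{equation}

Write $e_s = x^s / s!$ for $s \geq 0$. On a constant map all the $u^{i,r}$ with $r \geq 1$ vanish. For $F \in \cL_s$ there is therefore a unique one-form $\sigma F$ on $U$ such that
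\begin{equation} \label{sigma}
\delta F = e_s \, \sigma F \qquad \text{on constant maps.}
\end{equation}
Every one-form $\beta$ arises in this way, namely from $-\int e_{s+1}\, \beta_l(u)\, u^{l,1} \in \cL_s$.

To $F \in \cL_k$, with $\sigma F = \alpha$, we also attach the vector field $X_F$ with components
\begin{equation} \label{field}
X_F^a = - g^{ai} \alpha_i = (-1)^k \alpha_i\, g^{ia} .
\end{equation}
Since $g$ is invertible, every vector field on $U$ is of this form.

\begin{lemma} \label{key}
If $F \in \cL_k$ and $G \in \cL_s$ with $0 \leq s \leq k-1$, then
\begin{equation}
\sigma \{F, G\} = \nabla^{[s]}_{X_F}\, \sigma G .
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi = \delta F$, $\eta = \delta G$, $\alpha = \sigma F$ and $\beta = \sigma G$. For compactly supported $v$, the first identity in~\eqref{var} gives
\begin{equation} \label{three}
\int_\R v \cdot \delta \{F,G\} \, dx
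= \int_\R \Big( \partial_v \xi \cdot P \eta + \xi \cdot P\, \partial_v \eta + \xi \cdot (\partial_v P)\, \eta \Big)\, dx .
\end{equation}
We evaluate the three terms at the constant map with value $p \in U$, and we write $X$ for the constant vector $X_F(p)$. At this map
\[
P = g\, \partial_x^k, \qquad \xi = e_k\, \alpha, \qquad \eta = e_s\, \beta ,
\]
with $g$, $\alpha$, $\beta$ taken at $p$. Hence $P\xi = -X$ and, because $s<k$, $P \eta = 0$. In particular, the first term vanishes.

For the second term, skew-adjointness and the second identity in~\eqref{var} give
\begin{equation} \label{second}
\int_\R \xi \cdot P\, \partial_v \eta \, dx
= \int_\R X \cdot \partial_v \eta \, dx
= \int_\R v \cdot \partial_X \eta \, dx
= X^a \frac{\partial \beta_l}{\partial u^a} \int_\R e_s v^l \, dx .
\end{equation}
The last step holds because the maps $p + \epsilon X$ are again constant, so that~\eqref{sigma} applies to them.

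In the third term, the terms omitted in~\eqref{operator} have zero variation at a constant map, and $\partial_x^t \eta = 0$ for $t > s$. What remains is
\[
\sum_{t=0}^s \alpha_i\, h^{ij}_{(t)l}\, \beta_j \int_\R e_k\, e_{s-t}\, \partial_x^{k-t} v^l \, dx .
\]
We have $e_k e_{s-t} = \binom{k+s-t}{k} e_{k+s-t}$. Integrating by parts $k-t$ times, we obtain
\begin{equation} \label{third}
\sum_{t=0}^s (-1)^{k-t} \binom{k+s-t}{k} \alpha_i\, h^{ij}_{(t)l}\, \beta_j \int_\R e_s v^l \, dx
= - X^a\, \Gamma^j_{[s]al}\, \beta_j \int_\R e_s v^l \, dx ,
\end{equation}
since $(-1)^k \alpha_i h^{ij}_{(t)l} = - \binom{k}{t} X^a \Gamma^j_{(t)al}$ by~\eqref{gamma} and~\eqref{field}.

By~\eqref{cov}, the sum of~\eqref{second} and~\eqref{third} is $(\nabla^{[s]}_X \beta)_l \int_\R e_s v^l\, dx$. As $v$ and $p$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Write $\nabla = \nabla^{[s]}$, and let $X$, $Y$ be vector fields on $U$. Choose $F_1, F_2 \in \cL_k$ with $X_{F_1} = X$ and $X_{F_2} = Y$. By~\eqref{graded} their bracket lies in $\cL_k$; put $Z = X_{\{F_1, F_2\}}$. Given a one-form $\beta$, choose $G \in \cL_s$ with $\sigma G = \beta$, and apply $\sigma$ to the Jacobi identity
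\[
\{F_1, \{F_2, G\}\} - \{F_2, \{F_1, G\}\} = \{\{F_1, F_2\}, G\} .
\]
By Lemma~\ref{key} the result is
\begin{equation} \label{flat}
\nabla_X \nabla_Y \beta - \nabla_Y \nabla_X \beta = \nabla_Z \beta .
\end{equation}
Thus the curvature satisfies $R(X,Y) \beta = \nabla_{W} \beta$ for all $\beta$, where $W = Z - [X,Y]$. The left-hand side is $C^\infty(U)$-linear in $\beta$, so the Leibniz rule gives $W(\phi)\, \beta = 0$ for every function $\phi$ and every $\beta$. Hence $W = 0$ and $R(X,Y) = 0$. So $\nabla^{[s]}$ is flat on $T^*M$, and by duality on $TM$.
\end{proof}

\begin{remark} \label{explicit}
For completeness, we recall why the Jacobi identity for~\eqref{bracket} implies the one for~\eqref{lie} when the densities depend on $x$. If $F$, $G$, $H$ have variational derivatives $\xi$, $\eta$, $\zeta$, then, with $\partial_v$ defined by the same formula for $v \in \cA[x]^n$,
\[
\{\{F,G\},H\} = \int \Big( P\eta \cdot \partial_{P\zeta}\, \xi - P\xi \cdot \partial_{P\zeta}\, \eta + \xi \cdot (\partial_{P\zeta} P)\, \eta \Big) .
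\]
By~\eqref{var} the operator $v \mapsto \partial_v \xi$ is formally self-adjoint, and likewise for $\eta$ and $\zeta$. So the first two terms cancel in the cyclic sum over $F$, $G$, $H$. After integration by parts, that sum becomes $\int \xi \cdot T(\eta, \zeta)$, where $T$ is a bidifferential operator with coefficients in $\cA$ that depends only on $P$. The Jacobi identity for~\eqref{bracket} is the vanishing of this expression for arbitrary test functions $\xi(x)$, $\eta(x)$, $\zeta(x)$. It therefore says that $T = 0$, and the cyclic sum vanishes for all $F$, $G$, $H$.
\end{remark}

\section{Poisson brackets of low degree}

The simplest functionals of weight $s$ are the moments $m^i_s = \int e_s u^i$, for which $\sigma m^i_s = du^i$. Lemma~\ref{key} says that their brackets contain the flat connections:
\begin{equation} \label{moments}
\sigma \{ m^i_k, m^j_s \} = (-1)^{k+1} g^{ia}\, \Gamma^j_{[s]al}\, du^l .
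\end{equation}
As a check on signs and coefficients, we use this to recover the formulas for $\nabla^{[k-1]}$, $k \leq 3$, listed in~\cite[Section~4]{cc25}. As there, $b$, $c$, $d$ stand for $h_{(k-1)}$, $h_{(k-2)}$, $h_{(k-3)}$. Dots denote terms at least quadratic in the derivatives of $u$, which do not contribute to $\sigma$.

\subsection{Degree $k=1$}
Here $\{m^i_1, m^j_0\} = \int x\, b^{ij}_l u^l_x$. On constant maps its variational derivative is $-b^{ij}_l$, so~\eqref{moments} gives $\Gamma^j_{[0]al} = - g_{ai} b^{ij}_l$. This is the connection of Dubrovin and Novikov.

\subsection{Degree $k=2$}
We have
\[
\{m^i_2, m^j_1\} = \int \Big( \frac{x^2}{2}\, b^{ij}_l u^l_x + \frac{x^3}{2}\, c^{ij}_l u^l_{xx} + \dots \Big).
\]
On constant maps the variational derivative is $x\, (3c^{ij}_l - b^{ij}_l)$, and therefore $\Gamma^j_{[1]al} = g_{ai} (b^{ij}_l - 3 c^{ij}_l)$.

\subsection{Degree $k=3$}
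We have
\[
\{m^i_3, m^j_2\} = \int \Big( \frac{x^3}{6}\, b^{ij}_l u^l_x + \frac{x^4}{6}\, c^{ij}_l u^l_{xx} + \frac{x^5}{12}\, d^{ij}_l u^l_{xxx} + \dots \Big).
\]
On constant maps the variational derivative is $\frac{x^2}{2} (-b^{ij}_l + 4 c^{ij}_l - 10 d^{ij}_l)$, and therefore $\Gamma^j_{[2]al} = g_{ai} (-b^{ij}_l + 4 c^{ij}_l - 10 d^{ij}_l)$.

\section{Conclusions}

The connection $\nabla^{[s]}$ describes the adjoint action of the Lie algebra $\cL_k$ on $\cL_s$ at constant maps, and it is flat because this action is a representation. The proof also accounts for the shape of the statement. The range $0 \leq s \leq k-1$ consists of the exponents for which $\partial_x^k x^s = 0$. The constant $c_s^t$ is the normalization $\binom{k}{t}$ in~\eqref{gamma} times the coefficient in
\[
(-1)^t\, \partial_x^{k-t} \big( e_k \, \partial_x^t e_s \big) = (-1)^t \binom{k+s-t}{k}\, e_s .
\]

The two proofs use the same part of the Jacobi identity: the odd variable $\theta_i^s$ of~\cite{cc25} plays the role of the coordinate dual to $e_s\, du^i$, and~\eqref{flat} corresponds to the equation $(d_1^{(1)})^2\, \theta_i^s = 0$ there. The spectral sequence of~\cite{cc25} serves the further purpose of preparing the computation of the Poisson cohomology, which its authors announce in terms of a Lie algebra associated with the bracket. The argument given here does not address that problem.

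\end{document}
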